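\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pt}{\partial}
\newcommand{\rre}{{\mathbb R}}
\newcommand{\ttt}{{\mathbb T}}
\newcommand{\zzz}{{\mathbb Z}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lec}{\lesssim}
\newcommand{\sg}{\sigma}
\newcommand{\bt}{\bar\tau}
\numberwithin{equation}{section}

\begin{document}

\title[Fourth order nonlinear Schr\"odinger type equation]
{Sharp Well-posedness for the Fourth Order Nonlinear
Schr\"odinger Type Equation on Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fourth order nonlinear Schr\"odinger type equation (4NLS) on the
torus with arbitrary real coefficients. We prove unconditional local
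well-posedness in $H^s$ for $s\ge1$, and ill-posedness for every $s<1$ when the
coefficients lie off one hyperplane. After a phase is removed, the flow extends
to $H^s$ for $s\ge5/7$ and is H\"older continuous in $L^2$ on bounded sets of
$H^{5/7}$. For an open set of coefficients, every such H\"older estimate fails
below $5/7$.
\end{abstract}

\maketitle

\section{Introduction}

We study the fourth order nonlinear Schr\"odinger type equation (4NLS)
\begin{equation}\label{4NLS}
i\pt_t\psi+\pt_x^2\psi+\nu\pt_x^4\psi={\mathcal N}(\psi),\qquad
\psi(0,x)=\phi(x),
\end{equation}
for a complex valued function $\psi$, where $x\in\ttt=\rre/2\pi\zzz$ and
\begin{align*}
{\mathcal N}(\psi)={}&\lambda_1|\psi|^2\psi+\lambda_2|\psi|^4\psi
+\lambda_3(\pt_x\psi)^2\overline\psi+\lambda_4|\pt_x\psi|^2\psi\\
&+\lambda_5\psi^2\pt_x^2\overline\psi+\lambda_6|\psi|^2\pt_x^2\psi .
\end{align*}
The constants $\nu\ne0$ and $\lambda_1,\dots,\lambda_6$ are real. The Hasimoto
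transform turns the vortex filament model of Fukumoto-Moffatt \cite{FM} into
\eqref{4NLS} with
\begin{equation}\label{FMc}
(\lambda_1,\dots,\lambda_6)
=(-\tfrac12,\ \tfrac34\mu,\ 2\mu-\tfrac\nu2,\ 4\mu+\nu,\ \mu,\ 2\mu-\nu),
\qquad\mu\in\rre,
\end{equation}
see \cite[Section 1.2]{HIT}. This model is completely integrable when $2\mu=-\nu$.

On the real line, \eqref{4NLS} is locally well-posed in $H^s$ for $s\ge1/2$ by
work of Segata \cite{S1}, Huo-Jia \cite{HJ} and Hirayama-Ikeda-Tanaka
\cite{HIT}. Those proofs use local smoothing, which the torus lacks. In the
periodic case Segata \cite{S2} proved local well-posedness in $H^m(\ttt)$ for
integers $m\ge4$ and all coefficients, by a modified energy in the spirit of
Kwon \cite{Kwon}. Onodera \cite{On} treats systems and more general
nonlinearities for $m\ge4$ or $m\ge5$. The closest result to ours is due to
Kato \cite{Kato}. He proved unconditional local well-posedness in $H^s(\ttt)$,
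$s\ge1$, under the assumption
\begin{equation}\label{Kc}
\lambda_6=\lambda_3+\lambda_5\quad\mbox{or}\quad\lambda_6=0,
\end{equation}
and he observed that ${\mathcal N}(\psi)$ is in general not a distribution for
$s<1$. The first alternative in \eqref{Kc} is conservation of the $L^2$ norm.
For the model \eqref{FMc}, the assumption means $2\mu=\pm\nu$.

In this paper we remove \eqref{Kc} and describe what happens below $H^1$. We write
\[
\psi_n=\frac1{2\pi}\int_0^{2\pi}\psi(x)e^{-inx}dx,\qquad
\|\psi\|_s=\Big(\sum_{n\in\zzz}\langle n\rangle^{2s}|\psi_n|^2\Big)^{1/2},
\]
where $\langle n\rangle=\sqrt{1+n^2}$, and we put
\[
\gamma=\lambda_4-2\lambda_5-\lambda_6,\qquad
\kappa=\lambda_4-\lambda_3-\lambda_5-\lambda_6 .
\]
For $\psi\in H^1$ we have ${\mathcal N}(\psi)\in H^{-1}$, so solutions in
$C([0,T];H^1)$ are understood as distributions. Our main result is as follows.

\begin{theorem}\label{T1}
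Let $\nu\neq0$ and $\lambda_1,\dots,\lambda_6$ be arbitrary real numbers.

{\rm(i)} Let $s\ge1$ and $R>0$. There is $T=T(R)>0$ such that for every
$\phi\in H^s(\ttt)$ with $\|\phi\|_{5/7}\le R$, \eqref{4NLS} has a solution
$\psi\in C([0,T];H^s)$. It is unique in $C([0,T];H^1)$, and the map
$\phi\mapsto\psi$ is continuous from $H^s$ to $C([0,T];H^s)$.

{\rm(ii)} Let $\gamma\ne0$. Suppose that $\phi_j\in H^1$, $\phi_j\to\phi\neq0$ in
$H^{5/7}$ and $\|\phi_j\|_1\to\infty$. Then the corresponding solutions satisfy
$\psi_j(t_j)\to-\phi$ in $H^{5/7}$ for some $t_j\to0$. Hence, for every $s<1$,
the data-to-solution map is discontinuous in the $H^s$ topology at every nonzero
$\phi\in H^1$, even as a map into $C([0,T'];{\mathcal D}'(\ttt))$ with $T'>0$
arbitrarily small.
\end{theorem}

For \eqref{FMc} we have $\gamma=2\nu\neq0$. Thus the Fukumoto-Moffatt equation is
well-posed in $H^s(\ttt)$ exactly when $s\ge1$, whatever $\mu$ is. The
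obstruction in (ii) is a single phase. The function
$v=\exp(i\gamma\int_0^t\|\pt_x\psi\|_0^2dt')\psi$ solves
\begin{equation}\label{ren}
i\pt_tv+\pt_x^2v+\nu\pt_x^4v={\mathcal N}(v)-\gamma\|\pt_xv\|_0^2\,v,
\qquad v(0)=\phi,
\end{equation}
which is \eqref{4NLS} itself if $\gamma=0$.

\begin{theorem}\label{T2}
Let the coefficients be arbitrary and $5/7\le s<1$. The data-to-solution map of
\eqref{ren} has a unique continuous extension from
$\{\phi\in H^1:\|\phi\|_{5/7}\le R\}$ to a map
\[
\{\phi\in H^s:\|\phi\|_{5/7}\le R\}\to C([0,T(R)];H^s).
\]
Any two of these solutions satisfy, for $0\le t\le T(R)$,
\begin{equation}\label{Hol}
\sum_n\big||v_n(t)|^2-|\tilde v_n(t)|^2\big|\le C_R\|\phi-\tilde\phi\|_0,\qquad
\|v(t)-\tilde v(t)\|_0\le C_R\|\phi-\tilde\phi\|_0^{1/14}.
\end{equation}
\end{theorem}

The exponent $5/7$ is the exact threshold for estimates of this kind.

\begin{theorem}\label{T3}
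Assume $\lambda_6\nu<0$, $\lambda_6\ne\lambda_3+\lambda_5$ and $\kappa\ne0$. Let
$s<5/7$. There are trigonometric polynomials $\phi^j,\tilde\phi^j$ converging in
$H^s$ to one plane wave, times $t_j\to0$ and integers $n_j\to\infty$ such that
$\|\phi^j-\tilde\phi^j\|_m=O(n_j^{-m})$ for every $m>0$, while the solutions of
\eqref{4NLS} satisfy
\[
\big||\psi^j_{n_j}(t_j)|-|\tilde\psi^j_{n_j}(t_j)|\big|\ge n_j^{-2}.
\]
\end{theorem}

So in an $H^s$ neighborhood of that plane wave the flow is not H\"older
continuous from any $H^m$ to any $H^{-m}$, even modulo phases and translations.
The hypotheses hold for \eqref{FMc} when $\mu/\nu<1/2$ and $2\mu\neq-\nu$. We do
not decide whether the flow of \eqref{ren} is merely continuous below $5/7$, nor
whether $5/7$ can be lowered for the coefficients excluded in Theorem \ref{T3}.

Let us explain the difficulty. The resonant part of ${\mathcal N}$ changes the
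frequency of the $n$-th mode by $n^2(\lambda_6\|\psi\|_0^2+\kappa|\psi_n|^2)$.
Without \eqref{Kc} the first term depends on time, and for $s<1$ the second is
unbounded in $n$. Both cause a loss of derivatives for the difference of two
solutions. We therefore use the distance
\begin{equation}\label{D}
D(u,\tilde u)=\|u-\tilde u\|_{\sg-2}+\sum_n\big||u_n|^2-|\tilde u_n|^2\big|,
\end{equation}
where $\sg$ is the regularity of the solutions. To estimate $D$ we remove the
nonresonant terms one scale at a time, starting from the highest frequency. One
quintic interaction survives. It couples two modes of size $K$ with two modes of
size $K^{3/4}$, and it produces the number $5/7$ in both Theorems \ref{T2} and
\ref{T3}.

Several ideas come from earlier work. Normal forms are used for unconditional
uniqueness in \cite{BIT,Kato}, and our gauge transform is as in \cite{Kato}.
Separate estimates for $|u_n|^2$ go back to Takaoka-Tsutsumi \cite{TT} and
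Nakanishi-Takaoka-Tsutsumi \cite{NTT}. The continuous change of variables is
modeled on Wegner's flow equations \cite{W}. Symbols vanishing on the trivial
resonances are divided as in Ifrim-Tataru \cite{IT}. Ill-posedness through an
infinite phase appears in Guo-Oh \cite{GO} and Oh-Wang \cite{OW}, and a pendulum
generated by a six-wave resonance appears in Gr\'ebert-Thomann \cite{GT}.

The paper is arranged as follows. Section 2 introduces truncated equations and
multilinear estimates. Section 3 constructs the modified variables. We prove
Theorems \ref{T1} and \ref{T2} in Section 4 and Theorem \ref{T3} in Section 5.

\section{Gauge Transform and Truncation}

For odd $p$ let $\Gamma_p$ be the set of $\nn=(n_0,\dots,n_p)$ with
$n_0=n_1-n_2+\dots+n_p$, and let $|\nn|$ be the Euclidean norm. For a real symbol
$m$ on $\Gamma_p$ put
\[
T_m(f_1,\dots,f_p)_{n_0}=\sum_{n_1-n_2+\dots+n_p=n_0}
m(\nn)f_{1,n_1}\overline{f_{2,n_2}}\cdots f_{p,n_p},
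\]
and $T_m(f)=T_m(f,\dots,f)$. We set
\[
\omega(n)=\nu n^4-n^2,\quad\Phi=\sum_{j=0}^p(-1)^{j+1}\omega(n_j),\quad
\Omega=\sum_{j=0}^p(-1)^{j+1}n_j^2 .
\]
On $\Gamma_3$ we write $a=n_0-n_1$ and $b=n_0-n_3$. Then
\[
\Omega=-2ab,\qquad\Phi=-abQ,\qquad Q=\nu\{3(n_1+n_3)^2+a^2+b^2\}-2 .
\]
Since $|Q|\sim|\nn|^2$ for large $|\nn|$, we have
\begin{equation}\label{ab}
(1+|\nn|^2)|ab|\lec1+|\Phi|\qquad\mbox{on }\Gamma_3.
\end{equation}
The cubic part of ${\mathcal N}$ is $T_q$, where
\[
q(n_1,n_2,n_3)=\lambda_1-\lambda_3n_1n_3+\tfrac{\lambda_4}2n_2(n_1+n_3)
-\lambda_5n_2^2-\tfrac{\lambda_6}2(n_1^2+n_3^2).
\]
Put $\beta=\lambda_4-2\lambda_3$. Then
\[
2q(n,k,k)=2\lambda_1-\lambda_6n^2+\beta nk+\gamma k^2,\qquad
\kappa_n:=q(n,n,n)=\lambda_1+\kappa n^2 .
\]
Let $M(u)=\sum|u_k|^2$ and $P(u)=\sum k|u_k|^2$. We define $u$ by
\begin{equation}\label{gauge}
v_n(t)=\exp\Big(-i\int_0^t\{2\lambda_1M(u)+\beta nP(u)\}dt'\Big)u_n(t).
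\end{equation}
As $|u_n|=|v_n|=|\psi_n|$, the maps $\psi\mapsto v\mapsto u$ are homeomorphisms of
$C([0,T];H^s)$ for $s\ge1$. The map $u\mapsto v$ is continuous for $s\ge1/2$.

Fix a smooth function $\eta$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. On $\Gamma_3$ put
\[
\zeta=\eta\Big(\frac{100\sqrt{a^2+b^2}}{|\nn|}\Big),\qquad
q_\tau=q\Big\{(1-\zeta)\eta\Big(\frac{|\nn|}\tau\Big)
+\zeta\eta\Big(\frac{|\nn|}{10\tau}\Big)\Big\}.
\]
For $\tau\geq1$ the symbol $q_\tau$ is smooth, is symmetric in $n_1,n_3$, equals
$q$ for $|\nn|\le\tau$, and satisfies $|\pt^\alpha q_\tau|\lec\tau^{2-|\alpha|}$.
We define
\begin{gather*}
C_\tau(u)=i\kappa_n|u_n|^2u_n-iT_{q_\tau1_{ab\ne0}}(u),\qquad
F_\tau(u)=-i\lambda_2T_{\eta(|\nn|/\tau)}(u,u,u,u,u),\\
X_\tau(u)=i\{\omega(n)+\lambda_6M(u)n^2\}u_n+C_\tau(u)+F_\tau(u).
\end{gather*}
Separating the terms with $ab=0$ shows that \eqref{4NLS} is equivalent to
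$\pt_tu=X_\infty(u)$. The truncated equation $\pt_tu=X_\tau(u)$ is a finite
dimensional system, apart from rotations of the modes $|n|>20\tau$. The symbol
$q$ is bounded by a constant times the product of the two largest
$\langle n_j\rangle$. Hence $C_\tau+F_\tau$ is given by multilinear maps
$H^1\to H^{-1}$ bounded uniformly in $\tau\le\infty$, and
\begin{equation}\label{conv}
X_\tau(u)-X_\infty(u)\to0\ \mbox{ in }H^{-1},\ \mbox{uniformly on compact
subsets of }H^1 .
\end{equation}

From now on we fix
\[
7/10\le\sg\le5/7 .
\]
We call $\rho>0$ a \emph{weight} if $\langle x\rangle^{1-\sg}\rho(x)$ is
nondecreasing on $[0,\infty)$ and $\rho(2x)\lec\rho(x)$. We put
$\|f\|_{(\rho)}=\|\rho(|n|)f_n\|_{\ell^2}$. Constants in estimates for this norm
may depend on $\rho$.

A symbol is \emph{at scale $\tau$} if it is supported in $|\nn|\sim\tau$. Then at
least two of the $|n_j|$ are comparable to $\tau$. We denote by $P_\tau$ the
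projection onto a sufficiently wide annulus $|n|\sim\tau$, and by $\|m\|_*$ the
best constant in
\[
\sum_{\Gamma_p}|m(\nn)|\prod_{j=0}^p|f_{j,n_j}|\le\|m\|_*\prod_{j=0}^p\|f_j\|_\sg .
\]

\begin{lemma}\label{L1}
Let $m$ be at scale $\tau$. Then $\|m\|_*\lec\tau^{-2\sg}\sup|m|$, and
\begin{align*}
\|T_m(f_1,\dots,f_p)\|_{2-\sg}&\lec\tau^2\|m\|_*\textstyle\prod_j\|f_j\|_\sg,\\
\|T_m(f_1,\dots,f_p)\|_{-\sg}&\lec\tau^2\|m\|_*\|f_i\|_{\sg-2}
\textstyle\prod_{j\ne i}\|f_j\|_\sg\qquad(1\le i\le p),\\
\|T_m(f_1,\dots,f_p)\|_{(\rho)}&\lec\tau^{2\sg}\|m\|_*\textstyle\sum_i
\|P_\tau f_i\|_{(\rho)}\prod_{j\ne i}\|f_j\|_\sg .
\end{align*}
If $m'$ is supported in $|\nn|\lec\tau$, then inserting one of $T_m,T_{m'}$ into an
argument of the other gives a symbol $m''$ at scale $\tau$ with
$\|m''\|_*\lec\|m\|_*\sup|m'|$.
\end{lemma}

\begin{proof}
For the first bound put the two largest frequencies in $\ell^2$ and the others in
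$\ell^1$, using $\sg>1/2$. By duality $T_m$ maps $(H^\sg)^p$ into $H^{-\sg}$ with
norm at most $\|m\|_*$. All frequencies are $O(\tau)$ and one input has frequency
$\sim\tau$, which gives the next three bounds. The last assertion holds because
$H^\sg$ is an algebra.
\end{proof}

We call $\nn\in\Gamma_5$ \emph{paired} if $n_i=n_j$ and $|n_i|=\max_l|n_l|$ for
some $i,j$ of opposite parity. We put
\[
w=\frac{\tau^2}{\tau^2+|\Phi|},
\]
and we assume from now on that $\tau$ is large in terms of $\nu$.

\begin{lemma}\label{L2}
Let $c$ be a symbol on $\Gamma_5$ at scale $\tau$ such that
\begin{equation}\label{typeI}
|c|\lec1+|\Phi|/\tau^3 .
\end{equation}
Then $c=c^p+c^\circ$, where $c^p$ is bounded and supported on paired $\nn$, and
$\|c^\circ w\|_*\lec\tau^{-2-1/20}$.
\end{lemma}

\begin{proof}
Let $c^p$ be the restriction of $c$ to paired $\nn$ with $|\Phi|\le\tau^3$. Where
$|\Phi|\gtrsim\tau^3$ we have $|c|w\lec\tau^{-1}$, and this region contributes
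$O(\tau^{-1-2\sg})$.

Let $N_1\ge\dots\ge N_6$ be the numbers $|n_j|$ and let $\epsilon$ be small. We
claim that $|\Phi|\gtrsim\tau^3$ if $\nn$ is not paired and
$N_4\le\epsilon N_1^{3/4}$. Suppose first that $N_3\le10\epsilon N_1^{3/4}$. The
four smallest frequencies contribute $O(\epsilon^4N_1^3)$ to $\Phi$. If the two
largest have indices of equal parity, they contribute at least $cN_1^4$ in
absolute value. Otherwise they are distinct and differ by at most $4N_3$, so they
contribute at least $cN_1^3$. Suppose next that $N_3>10\epsilon N_1^{3/4}$. The
relation defining $\Gamma_5$ forces $N_1\ge N_2+0.7N_3$. Hence
$N_1^4-N_2^4-N_3^4-3N_4^4\gtrsim N_1^3N_3$, and the claim follows.

It remains to treat the region where $N_4\gtrsim\tau^{3/4}$ and $|c|\lec1$. Among
the three largest frequencies, two, say $x$ and $y$, have indices of equal
parity, and $x^2+y^2\gtrsim\tau^2$. Fix the other four, so that $x+y$ is fixed.
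Then $|\pt_x^2\Phi|\gtrsim\tau^2$ on the at most two intervals where
$x^2+y^2\gtrsim\tau^2$. Thus $|\Phi|\le J\tau^2$ for only $O(J^{1/2})$ integers
$x$ when $J\ge1$, and so $\sum_xw^2\lec1$. By the Schwarz inequality in $x$ and
Young's inequality, we may put the three largest frequencies in $\ell^2$ and the
others in $\ell^1$. This gives the bound
$\tau^{-2\sg}\tau^{-3\sg/4}\tau^{(3/4)(1/2-\sg)}=\tau^{3/8-7\sg/2}$, which is at
most $\tau^{-2-1/20}$.
\end{proof}

Finally, let $h$ be smooth on the real hyperplane $\Gamma_3$ and symmetric in
$n_1,n_3$. The function
\[
\cA h=h(n_0,n_1,n_2,n_3)+h(n_2,n_1,n_0,n_3)-h(n_1,n_0,n_3,n_2)-h(n_3,n_0,n_1,n_2)
\]
vanishes for $a=0$ and for $b=0$. Therefore
\begin{equation}\label{div}
|\cA h|\lec|ab|\sup|\nabla^2h| .
\end{equation}

\section{Modified Variables}

We write $d$ for the real differential and $[Y,X]=dY\,X-dX\,Y$. For a real
constant $M$ we have
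\begin{equation}\label{lin}
[T_m,\,i(\omega(n)+\lambda_6Mn^2)]=iT_{(\Phi+\lambda_6M\Omega)m}.
\end{equation}
In the next lemma the factor $M(u)$ in $X_\tau$ is replaced by a constant $M$. We
put $M_\tau(u)=\sum_{|k|\le\tau}|u_k|^2$.

\begin{lemma}\label{L3}
There is a vector field $Y_\tau$, independent of $M$ and piecewise smooth in
$\tau$, which is a sum of terms $T_m$ with $m$ at scale $\tau$ and
$\|m\|_*\lec\tau^{-2-1/20}$, such that
\[
R_\tau:=[Y_\tau,X_\tau]+\tau\pt_\tau X_\tau
\]
is a sum of a bounded number of terms of the following kinds. All symbols are
real and at scale $\tau$.
\begin{itemize}
\item[(R1)] $iT_m$ or $iMT_m$, where $\|m\|_*\lec\tau^{-2-1/20}$.
\item[(R2)] $i(M-M_\tau(u))T_m$, where $|m|\lec1$.
\item[(R3)] $iT_m$, where $m$ is quintic, bounded and supported on paired $\nn$.
\item[(R4)] $iT_{c^*}$, where $c^*$ is quintic, supported in
$|n_0|\sim|n_1|\sim\tau$, $n_0\ne n_1$, and
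\begin{equation}\label{crit}
\sum_{\Gamma_5}|c^*|\prod_{j=0}^5|f_{j,n_j}|
\lec\tau^{(1-3\sg)/2}\|f_0\|_0\|f_1\|_0\prod_{j=2}^5\|f_j\|_\sg .
\end{equation}
One of $f_2,\dots,f_5$ may be measured in $H^{\sg-2}$ if $\tau^{(1-3\sg)/2}$ is
replaced by $\tau^{2-3\sg/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the cubic terms.} Write $\tau\pt_\tau q_\tau=q^1+q^2$, where $q^1$
contains the factor $1-\zeta$ and $q^2$ the factor $\zeta$. Put
\[
m_j=1_{ab\ne0}\,q^j/\Phi,\qquad B_j=T_{m_j}\qquad(j=1,2).
\]
Then $[B_1+B_2,i\omega]+\tau\pt_\tau C_\tau=0$. Moreover $|m_j|\lec1/|ab|$, so
$\Omega m_j$ is bounded.

On the support of $q^1$ we have $\tau\le|\nn|\le2\tau$ and
$a^2+b^2\gtrsim\tau^2$. Hence $|m_1|\lec\tau^{-1}$ and
$\|m_1\|_*\lec\tau^{-1-2\sg}$. On the support of $q^2$ we have
$4\tau\le|n_j|\le20\tau$ for all $j$. Since $1/ab$ is square summable, the Schwarz
inequality gives $\|m_2\|_*\lec\tau^{-4\sg}$.

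Using $\frac1{ab}=\frac1a\frac b{a^2+b^2}+\frac1b\frac a{a^2+b^2}$ and the
symmetry in $n_1,n_3$, we obtain
\begin{equation}\label{g}
B_1(u)_n=\sum_{a\ne0}\sum_k\frac{g(n,k,a)}a\,u_{n-a}\overline{u_k}u_{k+a},
\qquad g=-\frac{2b\,q^1}{(a^2+b^2)Q}.
\end{equation}
Here $g$ is evaluated at $\nn=(n,n-a,k,k+a)$. It is smooth and satisfies
$|\pt^\alpha g|\lec\tau^{-1-|\alpha|}$.

\emph{Step 2: the bracket $[B_1,C_\tau]$.} We have $C_\tau=S+Z+Z'$, where
\[
S=-iT_{q_\tau},\qquad Z(u)_n=i\sum_kr(n,k)|u_k|^2u_n,\qquad r(n,k)=2q_\tau(n,k,k),
\]
and $Z'(u)_n=i\{\kappa_n-q_\tau(n,n,n)\}|u_n|^2u_n$. The field $Z'$ involves only
the modes $|n|>5\tau$, so it commutes with $B_1$. Next,
\[
[B_1,Z]_n=-i\sum_k|u_k|^2\,T_{m_1\cA\{r(n_0,k)\}}(u)_n
-2iu_n\sum_kr(n,k)\re\big(\overline{u_k}B_1(u)_k\big).
\]
The first symbol is bounded by \eqref{div}. After symmetrization the second is a
constant multiple of $\cA\{r(n,n_0)q^1\}/\Phi$, where $\cA$ and $\Phi$ refer to
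the four summed frequencies. It is also bounded by \eqref{div}.

We split $[B_1,S]=iT_{c_1}+iT_{c_2}$. Here $c_2$ comes from differentiating the
factors $\overline{u_k}u_{k+a}$ in \eqref{g}, and $c_1$ collects the rest. At the
point $(n_0,n_1,n_2,n_3,k,k+a)$, $a\neq0$, we find
\begin{align*}
ac_1={}&-g(n_0,k,a)q_\tau(n_1,n_2,n_3)+g(n_1+a,k,a)q_\tau(n_1+a,n_2,n_3)\\
&-g(n_2-a,k+a,-a)q_\tau(n_1,n_2-a,n_3)+g(n_3+a,k,a)q_\tau(n_1,n_2,n_3+a).
\end{align*}
The right hand side, as a function of $(n_1,n_2,n_3,k,a)$, has bounded gradient.
Let $\nn'=(n_0-a,n_1,n_2,n_3)\in\Gamma_3$, with differences $a',b'$. At $a=0$ the
right hand side equals $-q_\tau\cA\{g(n_0',k,0)\}$ evaluated at $\nn'$. By
\eqref{div} and \eqref{ab}, this is
\[
O\big((1+|\nn'|^2)|a'b'|\tau^{-3}\big)=O\big((1+|\Phi(\nn')|)\tau^{-3}\big).
\]
Since $|\Phi(\nn')-\Phi|\lec|a|\tau^3$, the symbol $c_1$ satisfies \eqref{typeI}.

\emph{Step 3: the symbol $c_2$.} Put $a=n_0-n_1\neq0$. Then $c_2$ is the
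symmetrization, in $(n_3,n_5)$ and in $(n_2,n_4)$, of
\begin{equation}\label{c2}
\frac1a\big\{g(n_0,n_3-a,a)q_\tau(n_2,n_5,n_4)
-g(n_0,n_2,a)q_\tau(n_3,n_4,n_5)\big\}.
\end{equation}
Regard $ac_2$ as a function of $(n_0,n_3,n_4,n_5,a)$. It has bounded gradient. At
$a=0$ it equals $-\frac12\cA\{g(n_0,n_0',0)q_\tau\}$ evaluated at
$\nn'=(n_2+a,n_3,n_4,n_5)$. So \eqref{div} gives
$|c_2|\lec1+|a'b'|/(\tau|a|)$.

Let $L=\max_{j\ge2}\langle n_j\rangle$. We always have $|a'b'|\lec L^2$, and thus
$|c_2|\lec1$ if $|a|\ge L/4$. If $|a|<L/4$, then $1+|\nn'|\gtrsim L$, and
\eqref{ab} gives $|a'b'|\lec(|\Phi|+|a|\tau^3)/L^2$. Therefore
\begin{equation}\label{c2b}
|c_2|\lec\min\Big\{1+\frac{L^2}\tau,\ \frac{\tau^2}{L^2}
\Big(1+\frac{|\Phi|}{\tau^3}\Big)\Big\}.
\end{equation}
Fix a small $\epsilon>0$. For $L>\epsilon\tau$ we get \eqref{typeI}. For
$L\le\epsilon\tau$ the support of $g$ gives $|n_0|\sim|n_1|\sim\tau$. If in
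addition $|\Phi|>\epsilon\tau^3$, then
\[
|c_2|w\lec\tau^{-1}+\min\{L^2\tau^{-2},\tau L^{-2}\}.
\]
We put $n_0,n_1$ in $\ell^2$ and the others in $\ell^1$. Summing over dyadic $L$,
we bound this part of $\|c_2w\|_*$ by
\[
\tau^{-1-2\sg}+\tau^{-2\sg}\sum_L\min\{L^2\tau^{-2},\tau L^{-2}\}L^{1/2-\sg}
\lec\tau^{-1/8-11\sg/4}\le\tau^{-2-1/20}.
\]

The remaining part is
\begin{equation}\label{cs}
c^*=c_2\,1_{\{L\le\epsilon\tau,\ |\Phi|\le\epsilon\tau^3\}} .
\end{equation}
On its support $|\omega(n_0)-\omega(n_1)|\sim|a|\tau^3$, so
$|a|\tau^3\lec L^4$. It follows that $L\gtrsim\tau^{3/4}$ and
$|a|\lec\epsilon^3L$. Hence two of $n_2,\dots,n_5$, say $x$ and $y$, are
comparable to $L$. Fix the other two. If $(n_0,x)$ is also fixed, then $y$ is
determined by $n_1$ and $|\pt_{n_1}\Phi|\gtrsim\tau^3$, so there are $O(1)$
choices of $(n_1,y)$. The same holds with the two pairs interchanged. By Schur's
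test and \eqref{c2b}, a dyadic value of $L$ contributes $\tau^2L^{-2-2\sg}$ to the
constant in \eqref{crit}. Measuring one of $f_2,\dots,f_5$ in $H^{\sg-2}$ costs
$L^2$. Summation over $L\gtrsim\tau^{3/4}$ gives both bounds in (R4).

\emph{Step 4: the bracket $[B_2,C_\tau]$.} The frequencies of $B_2$ are at least
$4\tau$. A term of $C_\tau$ containing such a frequency has all its frequencies
comparable. So each term of the bracket joins two cubic interactions of size
$\tau$ along a common frequency $k$. Let $(a,b)$ and $(a',b')$ be the differences
for $B_2$ and for $C_\tau$. The symbol is $O(\tau^2/|ab|)$. Its phase is the sum
or difference of two phases of sizes $|ab|\tau^2$ and $|a'b'|\tau^2$. Thus
$w\lec1/|a'b'|$ when $|a'b'|\gg|ab|$, and for fixed $k,a,b$,
\[
\sum_{a',b'}w^2\lec|ab|\log\tau .
\]
Here $a'b'\neq0$, except for the single term $a'=b'=0$. We apply the Schwarz
inequality in $(a',b')$, then in $(a,b)$, then in $k$. This shows that the symbol
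$c$ of the bracket satisfies
$\|cw\|_*\lec\tau^{2-6\sg}(\log\tau)^{3/2}\lec\tau^{-2-1/20}$.

\emph{Step 5: conclusion.} Let $m=m_1+m_2$ and $B=B_1+B_2$. The fields
$\tau\pt_\tau F_\tau$ and $M_\tau T_{\Omega m}$ have bounded quintic symbols at
scale $\tau$. By Steps 2--4 and Lemma \ref{L2},
\[
[B,C_\tau]+\tau\pt_\tau F_\tau+i\lambda_6M_\tau T_{\Omega m}
=iT_{c^*+c^p+c^\circ},
\]
where $c^p$ is as in (R3) and $\|c^\circ w\|_*\lec\tau^{-2-1/20}$. Put
\[
m_5=-1_{|\Phi|>\tau^2}\,c^\circ/\Phi,\qquad Y_\tau=B+T_{m_5}.
\]
Then $\|m_5\|_*\lec\tau^{-4-1/20}$. By \eqref{lin},
\begin{align*}
R_\tau={}&iT_{c^*}+iT_{c^p}+i\lambda_6(M-M_\tau)T_{\Omega m}
+iT_{c^\circ1_{|\Phi|\le\tau^2}}\\
&+i\lambda_6MT_{\Omega m_5}+[B,F_\tau]+[T_{m_5},C_\tau+F_\tau].
\end{align*}
The last four terms are of type (R1) by Lemma \ref{L1}. Indeed, only modes
$|n|\lec\tau$ of $C_\tau$ enter the last bracket, and there its symbol is
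$O(\tau^2)$.
\end{proof}

For a function $f$ of $u$ we write $\delta f=f(u)-f(\tilde u)$, and
$D=D(u,\tilde u)$ is given by \eqref{D}. We call a sequence valued function $G$ of
$u$ \emph{regular} if, for every weight $\rho$,
\[
\|G\|_{2-\sg}\lec1,\qquad\|\delta G\|_{-\sg}\lec D,\qquad
\|G\|_{(\rho)}\lec\|u\|_{(\rho)} .
\]
For a matrix $V$, let $\|V\|_{[N]}$ be the $\ell^2$ operator norm of the matrix
$(|V_{nn'}|1_{N\le|n|<2N})$.

\begin{proposition}\label{NF}
Let $R>0$. There is $\tau_0$ such that for every finite $\bt\ge\tau_0$ there are
functions $z,\theta,V,G$ of $u$, defined for $\|u\|_\sg\le R$, with the following
properties. The constants may depend on $R$ but not on $\bt$.

{\rm(i)} $\|z-u\|_{2-\sg}\le1$, $\|z\|_{(\rho)}\sim\|u\|_{(\rho)}$,
$D(z,\tilde z)\sim D$, and
\[
\|\delta(z-u)\|_{-\sg}+\sum_n\big|\delta(|z_n|^2-|u_n|^2)\big|
\lec\|\delta u\|_{\sg-2}.
\]

{\rm(ii)} The complex numbers $\theta_n$ satisfy $|\theta_n|\lec1$ and
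$|\delta\theta_n|\lec\langle n\rangle^{2-2\sg}D$.

{\rm(iii)} $V_{nn'}=0$ unless $n\ne n'$ and $|n|\sim|n'|\gtrsim\tau_0$. Moreover
$\|V\|_{[N]}\lec N^{(1-3\sg)/2}$ and $\|\delta V\|_{[N]}\lec N^{2-3\sg/2}D$.

{\rm(iv)} $G$ is regular.

{\rm(v)} If $u\in C([0,T];H^\sg)$ stays in the ball and solves
$\pt_tu=X_{\bt}(u)+h$ with $h\in C([0,T];H^{-1})$, then
\begin{equation}\label{z}
\pt_tz_n=i\{\omega(n)+\lambda_6M(u)n^2+\kappa_n|z_n|^2+\theta_n\}z_n
+(Vz)_n+G_n+h^\sharp_n,
\end{equation}
where $\|h^\sharp\|_{-1}\lec\|h\|_{-1}$.
\end{proposition}

\begin{proof}
Define $u^\tau$ for $\tau_0\le\tau\le\bt$ by the finite dimensional flow
\[
-\tau\pt_\tau u^\tau=Y_\tau(u^\tau),\qquad u^{\bt}=u,
\]
and put $z=u^{\tau_0}$. All integrals in $\tau$ below are taken with respect to
$d\tau/\tau$. By Lemma \ref{L1}, on bounded sets of $H^\sg$,
\[
\|Y_\tau(f)\|_{2-\sg}\lec\tau^{-1/20},\qquad
\|\delta Y_\tau(f)\|_{-\sg}\lec\tau^{-1/20}\|\delta f\|_{\sg-2},
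\]
and $\|Y_\tau(f)\|_{(\rho)}\lec\tau^{2\sg-2}\|P_\tau f\|_{(\rho)}$. So for large
$\tau_0$ the flow exists, and Minkowski's inequality gives
\begin{equation}\label{maj}
\begin{gathered}
\big\|\sup_\tau|u_n^\tau-u_n|\big\|_{2-\sg}\lec\tau_0^{-1/20},\\
\big\|\sup_\tau|\delta(u_n^\tau-u_n)|\big\|_{-\sg}
+\sum_n\sup_\tau\big|\delta(|u^\tau_n|^2-|u_n|^2)\big|
\lec\tau_0^{-1/20}\|\delta u\|_{\sg-2}.
\end{gathered}
\end{equation}
For the last sum, expand $|u^\tau_n|^2$ around $u_n$ and use the two preceding
bounds. Gronwall's lemma, applied in both directions of $\tau$, gives
$\|\sup_\tau|u_n^\tau|\|_{(\rho)}\sim\|u\|_{(\rho)}\sim\|z\|_{(\rho)}$. This
proves (i). We also have $\|u^\tau-u\|_{-\sg}\lec\tau^{-2}$, and hence
\begin{equation}\label{Mt}
|M(u)-M_\tau(u^\tau)|\lec\tau^{-2\sg},\qquad
|\delta(M(u)-M_\tau(u^\tau))|\lec D .
\end{equation}

Let $u(t)$ be as in (v). Put $E^\tau=\pt_tu^\tau-X_\tau(u^\tau)$, where $M=M(u(t))$
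in $X_\tau$ for every $\tau$. Differentiating in $\tau$, we get
\begin{equation}\label{E}
-\tau\pt_\tau E^\tau=dY_\tau(u^\tau)E^\tau+R_\tau(u^\tau),\qquad E^{\bt}=h.
\end{equation}
This equation is linear in $E^\tau$. The operator $dY_\tau$ maps $H^{\sg-2}$ to
$H^{-\sg}$ with norm $O(\tau^{-1/20})$. So the contribution $h^\sharp$ of $h$ to
$E^{\tau_0}$ satisfies the stated bound, and we may now take $h=0$. Then $E^\tau$
is a function of $u$. We examine the terms of $R_\tau(u^\tau)$.

The integrals of (R1) and (R2) are regular by Lemma \ref{L1} and \eqref{Mt}.

We split (R3) according to the pair of equal frequencies. If the pair consists of
two inputs, the term is $i\sum_{|k|\sim\tau}|u_k^\tau|^2T_{m_k}(u^\tau)$, with
bounded cubic symbols $m_k$ supported in $|\nn|\lec\tau$. Its norm is
$O(\tau^{2-4\sg})$ in $H^{2-\sg}$ and
$O(\tau^{1-2\sg}\|P_\tau u^\tau\|_{(\rho)})$ in the weighted space. Since
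$H^\sg\cdot H^{-\sg}\subset H^{-\sg}$, its difference is bounded in $H^{-\sg}$ by
\[
C\sum_{|k|\sim\tau}\big|\delta|u^\tau_k|^2\big|+C\tau^{2-4\sg}D .
\]
By \eqref{maj} its integral is regular. If the pair contains the output, the term
is $i\theta_{\tau,n}u_n^\tau$ with $|n|\sim\tau$. Here $\theta_{\tau,n}$ is a
quartic form in the modes of $u^\tau$ of size $O(\tau)$, with bounded real symbol.
Thus $|\theta_{\tau,n}|\lec1$ and $|\delta\theta_{\tau,n}|\lec\tau^{2-2\sg}D$. We
set $\theta_n=\int\theta_{\tau,n}$, which gives (ii).

For (R4) we define $V$ by
\begin{equation}\label{V}
Vf=i\int_{\tau_0}^{\bt}T_{c^*}(f,u^\tau,u^\tau,u^\tau,u^\tau)\frac{d\tau}\tau .
\end{equation}
Then (iii) follows from the two bounds in (R4).

These estimates show that the integral of $R_\tau(u^\tau)$ over any subinterval
obeys the bounds
\begin{equation}\label{Eb}
\|E^\tau\|_\sg\lec1,\qquad\|E^\tau\|_{(\rho)}\lec\|u\|_{(\rho)},\qquad
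\|\delta E^\tau\|_{\sg-2}\lec D
\end{equation}
in place of $E^\tau$. By \eqref{E}, Lemma \ref{L1} and Gronwall's lemma,
$E^\tau$ obeys them as well. Lemma \ref{L1} then shows that
$\int dY_\tau(u^\tau)E^\tau$ is regular. By \eqref{maj}, so are
\[
\int\theta_{\tau,n}(u^\tau_n-z_n)\qquad\mbox{and}\qquad
\int T_{c^*}(u^\tau-z,u^\tau,u^\tau,u^\tau,u^\tau).
\]
Finally $\pt_tz=X_{\tau_0}(z)+E^{\tau_0}$. The part
$-iT_{q_{\tau_0}1_{ab\ne0}}(z)+F_{\tau_0}(z)$ of $X_{\tau_0}(z)$ involves finitely
many modes, so it is regular. We let $G$ be the sum of all the regular terms.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We first draw two estimates from Proposition \ref{NF}. Put $I_n=|z_n|^2$. For
$h=0$, \eqref{z} gives
\begin{equation}\label{I}
\pt_tI_n=-2(\im\theta_n)I_n+2\re\big\{\overline{z_n}(Vz+G)_n\big\}.
\end{equation}

\begin{lemma}\label{L4}
Let $\|\phi\|_\sg\le R$. There is $T=T(R)>0$ such that, for all large $\bt$, the
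solution of $\pt_tu=X_{\bt}(u)$, $u(0)=\phi$, exists on $[0,T]$ and satisfies
$\|u(t)\|_\sg\le R+4$. Moreover $\|u(t)\|_{(\rho)}\sim\|\phi\|_{(\rho)}$ for every
weight, uniformly in $\bt$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{NF} with radius $R+4$. While $u$ stays in this ball,
\eqref{z} gives
\begin{equation}\label{mod}
\big|\pt_t|z_n|\big|\le|\theta_nz_n|+|(Vz)_n|+|G_n| .
\end{equation}
The right hand side is $O(1)$ in $H^\sg$. Hence $\|u(t)\|_\sg\le R+2+Ct$, and a
continuity argument yields $T$. The right hand side is also
$O(\|z\|_{(\rho)})$ in the weighted norm. Gronwall's lemma, forward and backward
in time, gives the last assertion.
\end{proof}

\begin{lemma}\label{L5}
Let $\sg=5/7$. Let $u,\tilde u$ be as in Proposition \ref{NF}\,{\rm(v)}, with
forcing terms $h,\tilde h$. Then
\[
\sup_{[0,T]}D(u,\tilde u)\le C_{R,T}\Big\{D(u(0),\tilde u(0))
+\int_0^T(1+\|u\|_1+\|\tilde u\|_1)(\|h\|_{-1}+\|\tilde h\|_{-1})dt\Big\},
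\]
where the integral is omitted if $h=\tilde h=0$.
\end{lemma}

\begin{proof}
Suppose first that $h=\tilde h=0$. The real frequencies
$\omega(n)+\lambda_6M(u)n^2+\kappa_nI_n$ of the two solutions differ by
$O(\langle n\rangle^2D)$. Hence
\begin{equation}\label{dz}
\pt_t|\delta z_n|\lec\langle n\rangle^2D|\tilde z_n|+|\delta z_n|
+|\delta(Vz)_n|+|\delta G_n| .
\end{equation}
The right hand side is $O(D)$ in $H^{\sg-2}$.

Next we take differences in \eqref{I} and sum the absolute values over $n$. The
terms with $\theta$ are $O(D)$, since $2-2\sg\le2\sg$. The terms with $G$ are
bounded by $\|\delta z\|_{\sg-2}\|G\|_{2-\sg}+\|\tilde z\|_\sg\|\delta G\|_{-\sg}\lec D$.
The term with $\delta V$ is bounded by $C\sum_NN^{2-7\sg/2}D\lec D$, where $N$ is
dyadic. The remaining terms contain $V$ and $\delta z$, and they are bounded by
\begin{equation}\label{key}
C\sum_NN^{(5-7\sg)/2}\|P_N\delta z\|_{\sg-2}
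\big(\|P_Nz\|_\sg+\|P_N\tilde z\|_\sg\big).
\end{equation}
Up to this point any $\sg\in[7/10,5/7]$ was allowed. For $\sg=5/7$ the sum
\eqref{key} is $O(D)$ by the Schwarz inequality.

A forcing term adds at most $C\|h\|_{-1}$ to the first estimate and
$C\|z\|_1\|h\|_{-1}$ to the second. We conclude by Gronwall's lemma and
Proposition \ref{NF}\,(i).
\end{proof}

\subsection{Uniqueness}
Let $u,\tilde u\in C([0,T];H^1)$ solve $\pt_tu=X_\infty(u)$ with the same data.
Then $u$ solves $\pt_tu=X_{\bt}(u)+h$ with $h=X_\infty(u)-X_{\bt}(u)$, and
likewise for $\tilde u$. By \eqref{conv}, $h$ and $\tilde h$ tend to zero in
$C([0,T];H^{-1})$ as $\bt\to\infty$. Lemma \ref{L5} gives $u=\tilde u$.

\subsection{Existence and persistence}
We use the following standard fact. For a compact subset of $H^s$, $s\ge\sg$,
there is a weight $\rho$ with $\rho(x)/\langle x\rangle^s\to\infty$ such that the
subset is bounded in $\|\cdot\|_{(\rho)}$.

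Let $\phi\in H^s$, $s\ge1$, and choose such a weight for $\{\phi\}$. By Lemma
\ref{L4} the truncated solutions are bounded in $\|\cdot\|_{(\rho)}$ on $[0,T]$,
where $T$ depends only on $\|\phi\|_\sg$. Each of their Fourier coefficients has
a time derivative bounded uniformly in $\bt$. By the Ascoli-Arzel\`a theorem a
subsequence converges in $C([0,T];H^s)$. By \eqref{conv} the limit solves
$\pt_tu=X_\infty(u)$. By uniqueness the whole family converges. Passing to the
limit in Lemmas \ref{L4} and \ref{L5}, with $\sg=5/7$, we obtain
\begin{equation}\label{fin}
\begin{gathered}
\|u(t)\|_{(\rho)}\lec\|\phi\|_{(\rho)},\qquad\|u(t)\|_1\sim\|\phi\|_1,\\
D(u(t),\tilde u(t))\lec D(\phi,\tilde\phi)\lec\|\phi-\tilde\phi\|_0
\end{gathered}
\end{equation}
for $H^1$ data in a ball of $H^{5/7}$ and for every weight $\rho$.

\subsection{Continuity of the data-to-solution map}
Let $s\ge5/7$, and let $\phi_j\in H^s\cap H^1$ converge in $H^s$, with
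$\|\phi_j\|_{5/7}\le R$. Choose a weight as above for the closure of
$\{\phi_j\}$. By \eqref{fin} the solutions $u_j$ are bounded in
$\|\cdot\|_{(\rho)}$ and Cauchy in $C([0,T];H^{5/7-2})$. Hence they are Cauchy in
$C([0,T];H^s)$. Together with \eqref{gauge}, this completes the proof of Theorem
\ref{T1}\,(i) and gives the extension in Theorem \ref{T2}.

The first inequality in \eqref{Hol} is contained in \eqref{fin}. Interpolation
between $H^{5/7-2}$ and $H^{5/7}$ gives
$\|\delta u\|_{1/2}\lec\|\delta\phi\|_0^{3/28}$, and the same bound follows for
$\delta M$ and $\delta P$. A translation by $y$ changes a bounded element of
$H^{5/7}$ by $O(|y|^{5/7})$ in $L^2$. Since $\frac3{28}\cdot\frac57>\frac1{14}$,
the second inequality follows from \eqref{gauge}. Theorem \ref{T2} is proved.

\subsection{Ill-posedness below $H^1$}
Let $\phi_j$ be as in Theorem \ref{T1}\,(ii). By Theorem \ref{T2} the solutions
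$v_j$ of \eqref{ren} converge in $C([0,T];H^{5/7})$. By \eqref{fin},
$\inf_t\|\pt_xv_j(t)\|_0\to\infty$. So there are $t_j\to0$ with
$|\gamma|\int_0^{t_j}\|\pt_xv_j\|_0^2dt=\pi$. Then
$\psi_j(t_j)=-v_j(t_j)\to-\phi$. Since $\psi_j(0)\to\phi\neq0$, no subsequence
converges in $C([0,T'];{\mathcal D}')$. Given $s<1$ and $\phi\in H^1$, we may take
$\phi_j=\phi+j^{-r}e^{ijx}$ with $\max\{s,5/7\}<r<1$. This completes the proof of
Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T3}}

Fix $\sg\in[7/10,5/7)$ with $\sg>s$. Since $\lambda_6\nu<0$, there is a positive
integer $\ell$ such that $M_0=(1-8\nu\ell^2)/\lambda_6>0$. For a large integer $j$
put
\[
K=\ell(4j^4-8j^2+2),\qquad L=\ell(4j^3-6j),\qquad S=\{-\ell,\pm L,K\pm\ell\}.
\]
Thus $L\sim K^{3/4}$. All $o(1)$ terms refer to $j\to\infty$. For $\ell=1$ we have
the identity $4(K^3-3K)=L^4-8L^2+8$. By homogeneity it follows that the point
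$\nn^*=(K+\ell,K-\ell,-\ell,L,-\ell,-L)\in\Gamma_5$ satisfies
\begin{equation}\label{res}
\Phi(\nn^*)+\lambda_6M_0\Omega(\nn^*)=-2\nu\ell^4,\qquad|\Omega(\nn^*)|\sim L^2 .
\end{equation}
We set
\begin{gather*}
A=-\frac{\lambda_6(\lambda_3+\lambda_5-\lambda_6)L^2}{4\nu\ell K},\qquad
\varsigma=\operatorname{sgn}(\kappa A),\\
\Lambda^2=4|\kappa A|M_0K^{2-2\sg}L^{-2\sg},\qquad T_j=\Lambda^{-1}\log^2K .
\end{gather*}
Then $|A|\sim K^{1/2}$ and $\Lambda^2\sim K^{(5-7\sg)/2}\le K^{1/20}$. In
particular $\Lambda\to\infty$, $T_j\to0$ and $L^{(5-7\sg)/2}\sim\Lambda^{3/2}$. We
take the initial data
\[
\phi_\alpha=\sqrt{M_0}\,e^{-i\ell x}+L^{-\sg}(\varsigma e^{iLx}+e^{-iLx})
+K^{-\sg}e^{i(K-\ell)x}+\alpha e^{i(K+\ell)x},
\]
where $\alpha>0$, $|\alpha^2-K^{-2\sg}|\le C_0L^{2-2\sg}K^{-2}$, and $C_0$ is a
large constant. These data are bounded in $H^\sg$ and converge in $H^s$ to
$\sqrt{M_0}e^{-i\ell x}$.

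By Section 4 the solutions exist on a common interval. By Lemma \ref{L5} and
\eqref{conv}, we can choose $\bt\ge2K$ so large that, for all $\alpha$, the modes
$K\pm\ell$ of the truncated and the true solutions differ by at most $K^{-3}$.
We work with the truncated solutions on $[0,T_j]$ and use the notation of
Proposition \ref{NF}. We take $\tau_0$ so large that no $P_\tau$, $\tau\ge\tau_0$,
contains the mode $-\ell$.

\subsection{Estimates near the plane wave}
The sequence $Vz+G$ is bounded in $H^{\sg+1/2}$. Hence \eqref{mod} and
Proposition \ref{NF}\,(i) give
\begin{equation}\label{off}
\|1_{S^c}z\|_{\sg+1/2}\lec1 .
\end{equation}

Let $U_n=\sup_\tau|u^\tau_n|$ for $n\ne-\ell$, let $U_{-\ell}=0$, and put
$\varrho=\|U\|_{\sg-1}$. The weighted estimates for $Y_\tau$ and $R_\tau$ in the
proof of Proposition \ref{NF} involve only $P_\tau u^\tau$. Applying them with
$\rho=\langle x\rangle^{\sg-1}$, we obtain
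\[
\varrho\sim\|1_{n\ne-\ell}u\|_{\sg-1}\sim\|1_{n\ne-\ell}z\|_{\sg-1},\qquad
\|E^\tau\|_{\sg-1}+\|u^\tau-z\|_{1-\sg}\lec\varrho .
\]
Every monomial of $X_{\tau_0}$ with output $n\neq-\ell$ has an input different from
$-\ell$. So $\pt_tz=X_{\tau_0}(z)+E^{\tau_0}$ and Gronwall's lemma yield
\begin{equation}\label{rho}
\varrho\lec L^{-1},\qquad\|U\|_0\lec L^{-\sg},\qquad
\|u^\tau-1_Sz\|_\sg\lec L^{-1/3}.
\end{equation}
The last two bounds follow from the first by interpolation, using \eqref{maj} and
\eqref{off}.

Consider a quartic form in $u^\tau$ with bounded real symbol. Its monomial with all
frequencies equal to $-\ell$ is real. Every other monomial has at least two
frequencies different from $-\ell$. So the imaginary part of the form is
$O(\|U\|_0^2)$. In particular
\begin{equation}\label{imt}
|\im\theta_n|\lec L^{-2\sg}.
\end{equation}

We next show that
\begin{equation}\label{mass}
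L^2|M(u(t))-M(\phi_\alpha)|\lec\Lambda^{2/3}.
\end{equation}
Each of the two largest frequencies in a symbol at scale $\tau$ contributes a
factor $\tau\varrho$ in $H^\sg$. Integrating
$\re\langle u^\tau,Y_\tau(u^\tau)\rangle$ in $\tau$, we get
$|M(u)-M(z)|\lec\varrho^2$. We now estimate
\[
\tfrac12\pt_tM(z)=\re\langle z,X_{\tau_0}(z)+E^{\tau_0}\rangle
\]
by means of \eqref{E}. By the same observation, (R1), (R2) and $dY_\tau E^\tau$
contribute $O(\varrho^2)$. The term $X_{\tau_0}(z)$ contributes $O(\varrho^2)$ by
the argument leading to \eqref{imt}. In the terms (R3) we may replace $z$ by
$u^\tau$, with a total error $O(\varrho^2)$. What remains is a sum of
$|u_k^\tau|^2$, $|k|\sim\tau$, times imaginary parts of quartic forms. It
contributes $O(\|U\|_0^4)=O(L^{-2})$. Finally (R4) contributes at most
\[
C\int_{\tau_0}^\infty\tau^{(5-7\sg)/2}\min\{L^{-2},\tau^{-2}\}\frac{d\tau}\tau
\lec L^{-2}\Lambda^{3/2}.
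\]
Since $\Lambda^{3/2}T_j\lec\Lambda^{2/3}$, \eqref{mass} follows.

\subsection{Reduction to a pendulum}
Put $\Pi=z_Lz_{-L}\overline{z_{-\ell}}^{\,2}$. Let $V^0$ be the matrix whose only
nonzero entries are
\[
V^0_{K+\ell,K-\ell}=iA\Pi,\qquad V^0_{K-\ell,K+\ell}=iA\overline\Pi .
\]
We claim that
\begin{equation}\label{V0}
|V_{nn'}-V^0_{nn'}|\lec K^{(1-3\sg)/2-1/4}\qquad(n,n'\in\{K\pm\ell\}).
\end{equation}
By \eqref{crit} and \eqref{rho} we may replace $u^\tau$ by $1_Sz$ in \eqref{V}.
For the entry $(K+\ell,K-\ell)$, only $\nn^*$ and the point obtained by exchanging
$L$ and $-L$ remain. Both lie in the set in \eqref{cs}. At the arguments occurring
in \eqref{c2} we have $q_\tau=q$ and
\[
q(L,-\ell,-L)=(\lambda_3-\lambda_6)L^2+O(1),\qquad
q(-\ell,\pm L,-\ell)=-\lambda_5L^2+O(L).
\]
At the arguments of $g$ we have $\zeta=0$, so $\int q^1d\tau/\tau=q$. Up to
relative errors $O(L/K)$, there $q=-\lambda_6K^2/2$, $Q=4\nu K^2$ and $b=K$. Thus
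\eqref{g} gives
\[
\int_{\tau_0}^{\bt}g\,\frac{d\tau}\tau=\frac{\lambda_6}{4\nu K}(1+O(L/K)).
\]
With $a=2\ell$ we obtain $2\int c_2(\nn^*)d\tau/\tau=A(1+O(L/K))$. For the entry
$(K-\ell,K+\ell)$, both $a$ and the expression in braces in \eqref{c2} change sign,
up to the same errors. This proves \eqref{V0}.

For $n\in S\setminus\{-\ell\}$ we have $|(Vz+G)_n|\lec|n|^{-\sg-1/2}$. Hence
$|z_n(t)|=(1+o(1))|(\phi_\alpha)_n|$ for all $n\in S$. Define a continuous angle
$\vartheta$, with $\vartheta(0)=o(1)$, and a function $y$ by
\begin{gather*}
p=\overline{z_{K+\ell}}\,z_{K-\ell}\Pi=\varsigma|p|e^{i\vartheta},\qquad
y=\kappa_{K-\ell}I_{K-\ell}-\kappa_{K+\ell}I_{K+\ell}+y_0,\\
y_0=\Phi(\nn^*)+\lambda_6(M_0+2L^{-2\sg}+2K^{-2\sg})\Omega(\nn^*)
+2\kappa_LL^{-2\sg}.
\end{gather*}
By \eqref{res}, $|y_0|\lec L^{2-2\sg}$. So if $C_0$ is large, $y(0)$ takes all values
in $[-\Lambda,\Lambda]$ as $\alpha$ varies.

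From \eqref{I}, \eqref{off}, \eqref{imt} and \eqref{V0} we get
\[
K^2\pt_tI_{K\pm\ell}=\mp2K^2A\im p+O(1),\qquad
L^2|\pt_tI_{\pm L}|\lec\Lambda^{3/2}.
\]
We also have $L^2|I_{\pm L}(0)-L^{-2\sg}|\lec1$ and
$L^2|\alpha^2-K^{-2\sg}|\lec1$. Therefore \eqref{z} and \eqref{mass} give
\begin{equation}\label{pend}
\pt_t\vartheta=y+O(\Lambda^{2/3}),\qquad\pt_ty=\Lambda^2(\sin\vartheta+o(1)).
\end{equation}

Consider the square $|\vartheta\pm y/\Lambda|\le1/10$. By \eqref{pend},
trajectories cross the sides $|\vartheta-y/\Lambda|=1/10$ strictly inward and the
sides $|\vartheta+y/\Lambda|=1/10$ strictly outward. Take an interval of $\alpha$
on which $y(0)$ goes from $-\Lambda/20$ to $\Lambda/20$ and stays between these
values. If the trajectories of both endpoints leave the square by time $T_j$, they
leave through opposite sides. By connectedness there is an $\alpha$ whose
trajectory stays in the square on $[0,T_j]$. We fix this $\alpha$.

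\subsection{Growth of the difference}
Let $\tilde u$ be the solution with parameter $\tilde\alpha$, where
$|\delta\alpha|=\exp(-\frac12\log^2K)$. We claim that
\begin{equation}\label{claim}
\sup_{[0,T_j]}|\delta y|>\Lambda^{2/3}.
\end{equation}
Suppose not. Then \eqref{pend} gives $\delta\vartheta=o(1)$, so
$|\vartheta|,|\tilde\vartheta|\le1/5$ on $[0,T_j]$.

From now on let $D(t)$ and $W(t)$ be the suprema over $[0,t]$ of $D(z,\tilde z)$
and $\|\delta z\|_{\sg-2}$. By Proposition \ref{NF}\,(i),
\begin{equation}\label{init}
K^2D(0)\sim|\delta y(0)|\sim K^{2-\sg}|\delta\alpha|,\qquad
|\delta\vartheta(0)|\lec K^2W(0)\lec K^\sg|\delta\alpha| .
\end{equation}
We choose the sign of $\delta\alpha$ so that $\delta y(0)>0$. From \eqref{dz},
\eqref{off} and Proposition \ref{NF} we obtain
\begin{equation}\label{W}
W\lec W(0)+T_jD\lec T_jD,\qquad
\|1_{S^c}P_K\delta z\|_{\sg-2}\lec K^{-1/2}D .
\end{equation}

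We repeat the estimate of $\delta\pt_tI_n$ from the proof of Lemma \ref{L5}. All
terms are $O(D)$ except those in \eqref{key}, which contain one factor $\delta z$
and one factor $z$ or $\tilde z$. There are four cases.
\begin{itemize}
\item The latter factor has frequency outside $S$. By \eqref{off} we get $O(W)$.
\item It has frequency $\pm L$. We get $O(\Lambda^{3/2}W)$.
\item It has frequency $K\pm\ell$ and $\delta z$ has frequency outside $S$. By
\eqref{W} we get $O(\Lambda^2K^{-1/2}D)$.
\item Both have frequency in $\{K\pm\ell\}$. By \eqref{V0} we may replace $V$ by
$V^0$, with an error $O(\Lambda^2K^{-1/4}W)$.
\end{itemize}
The term $\overline{\tilde z}\,\delta V^0z$ is $O(D)$. Using \eqref{W}, we conclude
that
\begin{equation}\label{dI}
\sum_n\big|\delta\pt_tI_n-2\,\delta\re\{\overline{z_n}(V^0z)_n\}\big|
\lec\Lambda^{2/3}D .
\end{equation}
Moreover $|\delta|p||\lec K^{2\sg}D|p|$, so $|A\,\delta|p||\lec D$. It follows that
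\begin{equation}\label{dy}
\pt_t\delta y=k(t)\Lambda^2\delta\vartheta+O(\Lambda^{2/3}K^2D),\qquad
|k(t)-1|\le\tfrac1{20}.
\end{equation}
For $n\in S$, Proposition \ref{NF} gives
$|\delta\theta_n|+|\delta\{(Vz+G)_n/z_n\}|\lec K^{3/2}D$. The terms with $M(u)$,
$I_{\pm L}$ and $I_{-\ell}$ contribute $O(L^2D)$ to $\pt_t\delta\vartheta$. Hence
\begin{equation}\label{dth}
\pt_t\delta\vartheta=\delta y+O(K^{3/2}D).
\end{equation}

Put $\xi_\pm=\delta y\pm\Lambda\delta\vartheta$ and
$\Xi(t)=\sup_{[0,t]}(|\xi_+|+|\xi_-|)$. Integrating \eqref{dI} and using
\eqref{init} and \eqref{W}, we get
\[
K^2D\lec\Xi+T_j(\Lambda\Xi+\Lambda^{2/3}K^2D).
\]
Thus $K^2D\lec\Xi\log^2K$. Now \eqref{dy} and \eqref{dth} give
\[
|\pt_t\xi_\pm\mp\Lambda\xi_\pm|\le\tfrac1{10}\Lambda\Xi,
\]
while $\xi_\pm(0)=(1+o(1))\delta y(0)>0$ by \eqref{init}. As long as
$\Xi\le3\xi_+$, we have $\pt_t\xi_+\ge0.7\Lambda\xi_+$ and
$|\xi_-|\le|\xi_-(0)|+0.3\xi_+$, which improves the bound to $\Xi\le2.4\xi_+$. So
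these inequalities hold on all of $[0,T_j]$, and
\[
\xi_+(T_j)\ge\xi_+(0)e^{0.7\log^2K}\ge e^{0.2\log^2K}.
\]
This contradicts $|\xi_+|\le\Lambda$, and \eqref{claim} is proved.

By \eqref{claim} there are $t_j\le T_j$ and $n_j\in\{K\pm\ell\}$ with
$|\delta I_{n_j}(t_j)|\gtrsim\Lambda^{2/3}K^{-2}$. By Proposition \ref{NF}\,(i),
$|u_{n_j}|^2=I_{n_j}+O(K^{-2})$, and likewise for $\tilde u$. Hence
\[
\big||u_{n_j}(t_j)|-|\tilde u_{n_j}(t_j)|\big|\gtrsim\Lambda^{2/3}K^{\sg-2}.
\]
By the choice of $\bt$ the same bound holds for the true solutions, for which
$|\psi_n|=|u_n|$. The right hand side exceeds $n_j^{-2}$ for large $j$. Finally,
$\|\phi_\alpha-\phi_{\tilde\alpha}\|_m\lec K^m\exp(-\frac12\log^2K)$ for every $m$.
This completes the proof of Theorem \ref{T3}. \qed

\begin{thebibliography}{99}

\bibitem{BIT} A. Babin, A. Ilyin and E. Titi, \textit{On the regularization
mechanism for the periodic Korteweg-de Vries equation}. Comm. Pure Appl. Math.
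{\bf 64} (2011), 591--648.

\bibitem{FM} Y. Fukumoto and H. K. Moffatt, \textit{Motion and expansion of a
viscous vortex ring. Part I. A higher-order asymptotic formula for the velocity}.
J. Fluid Mech. {\bf 417} (2000), 1--45.

\bibitem{GT} B. Gr\'ebert and L. Thomann, \textit{Resonant dynamics for the quintic
nonlinear Schr\"odinger equation}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
{\bf 29} (2012), 455--477.

\bibitem{GO} Z. Guo and T. Oh, \textit{Non-existence of solutions for the periodic
cubic NLS below $L^2$}. Int. Math. Res. Not. (2018), 1656--1729.

\bibitem{HIT} H. Hirayama, M. Ikeda and T. Tanaka, \textit{Well-posedness for the
fourth-order Schr\"odinger equation with third order derivative nonlinearities}.
arXiv:2004.03215.

\bibitem{HJ} Z. Huo and Y. Jia, \textit{A refined well-posedness for the
fourth-order nonlinear Schr\"odinger equation related to the vortex filament}.
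Comm. Partial Differential Equations {\bf 32} (2007), 1493--1510.

\bibitem{IT} M. Ifrim and D. Tataru, \textit{Global solutions for 1D cubic
defocusing dispersive equations: Part I}. Forum Math. Pi {\bf 11} (2023), e31.

\bibitem{Kato} T. Kato, \textit{Unconditional well-posedness for the fourth order
nonlinear Schr\"odinger type equations on the torus}. arXiv:2501.11455.

\bibitem{Kwon} S. Kwon, \textit{On the fifth-order KdV equation: local
well-posedness and lack of uniform continuity of the solution map}.
J. Differential Equations {\bf 245} (2008), 2627--2659.

\bibitem{NTT} K. Nakanishi, H. Takaoka and Y. Tsutsumi, \textit{Local
well-posedness in low regularity of the mKdV equation with periodic boundary
condition}. Discrete Contin. Dyn. Syst. {\bf 28} (2010), 1635--1654.

\bibitem{OW} T. Oh and Y. Wang, \textit{Global well-posedness of the periodic cubic
fourth order NLS in negative Sobolev spaces}. Forum Math. Sigma {\bf 6} (2018), e5.

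\bibitem{On} E. Onodera, \textit{Local well-posedness for fourth-order nonlinear
dispersive systems on the one-dimensional torus under structural conditions}.
arXiv:2607.06301.

\bibitem{S1} J. Segata, \textit{Remark on well-posedness for the fourth order
nonlinear Schr\"odinger type equation}. Proc. Amer. Math. Soc. {\bf 132} (2004),
3559--3568.

\bibitem{S2} J. Segata, \textit{Refined energy inequality with application to
well-posedness for the fourth order nonlinear Schr\"odinger type equation on
torus}. J. Differential Equations {\bf 252} (2012), 5994--6011.

\bibitem{TT} H. Takaoka and Y. Tsutsumi, \textit{Well-posedness of the Cauchy
problem for the modified KdV equation with periodic boundary condition}.
Int. Math. Res. Not. (2004), 3009--3040.

\bibitem{W} F. Wegner, \textit{Flow-equations for Hamiltonians}. Ann. Physik
{\bf 3} (1994), 77--91.

\end{thebibliography}
\end{document}
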